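\documentclass[11pt, a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb, mathtools}
\usepackage[hidelinks]{hyperref}

\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\oY}{\overline{Y}}
\newcommand{\oPi}{\overline{\Pi}}
\newcommand{\law}{\stackrel{d}{=}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{All limit laws for the maximum of a random walk}
\author{Claude}
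\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the random walks on the line whose running maximum has a
non-degenerate limit in distribution under some affine normalization. Apart
from the walks that are bounded above, they are exactly those which are
attracted to a stable law and for which $\Pbb(S_n>0)$ has a positive limit.
The limit law is then stable, or a translate of the supremum of a strictly
stable process. Nothing is assumed on the steps or on the normalizing
sequences. This gives a complete converse to the theorems of Erd\H{o}s--Kac,
Darling and Heyde.
\end{abstract}

\maketitle

Let $X, X_1, X_2,\dotsc$ be i.i.d.\ real random variables. Write $S_0=0$,
$S_n=X_1+\dotsb+X_n$ and $M_n=\max(S_0,\dotsc,S_n)$. We are interested in
convergences in distribution of the form
\begin{equation}
\label{eq:limit}
\tag{$*$}
  \frac{M_n-a_n}{b_n}\to Z,
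\end{equation}
where $a_n\in\R$, $b_n>0$, and the real random variable $Z$ is
non-degenerate, i.e., its law is not a Dirac mass. If $\sup_n S_n$ is almost
surely finite, then $M_n$ converges without any normalization. By the
zero-one law, the only other possibility is that $\sup_n S_n=+\infty$ almost
surely. We then say that the walk is \emph{unbounded above}.

For such walks, the following instances of~\eqref{eq:limit} are classical.
\begin{enumerate}
\item If $\E X=0$ and $\E X^2=1$, then $M_n/\sqrt n$ converges to the
    absolute value of a standard Gaussian variable, as proved by Erd\H{o}s
    and Kac~\cite{erdos_kac}.
\item Suppose that $S_n/b_n$ converges to $Y_1$, where $Y$ is a strictly
    stable L\'evy process which is not monotone. Then $M_n/b_n$ converges to
    $\sup_{t\leq1}Y_t$. See Darling~\cite{darling} for symmetric stable
    steps, and Skorokhod~\cite{skorokhod} and Heyde~\cite{heyde69} in
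    general.
\item If $X$ is attracted to a stable law and has a finite positive mean,
    then $M_n-S_n$ is tight. Hence $M_n$ has the same stable limit as $S_n$,
    with the same centering. See Heyde~\cite{heyde67}.
\end{enumerate}

Each of these results starts from a limit theorem for $S_n$. The converse
problem is to find all the limits $Z$, all the sequences $b_n$ and all the
walks that can occur in~\eqref{eq:limit}, as L\'evy, Khinchin and Gnedenko
did for sums and for maxima of independent variables. For earlier work on
limit laws and norming constants for $M_n$, we refer to
Bingham~\cite{bingham}, Doney~\cite{doney} and~\cite[Section~8.9]{bgt}. The
converse statements we know of either restrict the walk or assume more
than~\eqref{eq:limit}. For instance, for an integer-valued walk whose steps
are at most $1$, the maximum counts the points of a renewal process, so the
converse theorem of Darling and Kac~\cite{darling_kac} applies to $M_n/b_n$.
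For general walks, the papers~\cite{got, doney_greenwood} deal with the joint
attraction of ladder times and ladder heights. The obstacle in the general
problem is that $M_n$ only looks upwards: the
convergence~\eqref{eq:limit} gives no a priori bound on the negative steps,
and no regularity of $a_n$ or $b_n$.

We solve the problem in Theorem~\ref{thm:main}. For a walk which is unbounded
above, a convergence~\eqref{eq:limit} exists if and only if $X$ is attracted
to a stable law and $\Pbb(S_n>0)$ tends to some $\rho>0$. The limit is as in
the second example if $\rho<1$, and it is stable if $\rho=1$. The proof rests
on a rigidity property of L\'evy processes, Proposition~\ref{prop:levy},
whose last step uses a uniqueness theorem of Kwa\'snicki~\cite{kwasnicki}. As
an application, Theorem~\ref{thm:hull} describes all the scaling limits of
convex hulls of random walks in $\R^d$.

\section{The case of L\'evy processes}

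For a real L\'evy process $Y$, we write $\oY_t=\sup_{s\leq t}Y_s$. We denote
by $\Pi$ its L\'evy measure, and we let $\oPi(x)=\Pi((x,\infty))$. The letter
$\ee$ stands for an exponential variable of mean $1$, independent of
everything else.

In the next statement, the process is stopped at an exponential time. In the
application to random walks, this will be the time of the first negative step
which is much larger than $b_n$.

\begin{prop}
\label{prop:levy} Let $Y$ be a L\'evy process, and let $\zeta$ be an
independent exponential variable of rate $\kappa\geq0$, with $\zeta=\infty$
if $\kappa=0$. Let $N_t=\oY_{t\wedge\zeta}$. Assume that $N_1$ is
non-degenerate, and that for each $t>0$ there are $a(t)\in\R$ and
$c(t)\geq0$ with $N_t\law a(t)+c(t)N_1$. Then $\kappa=0$, and one of the
following holds:
\begin{enumerate}
\item[(a)] $Y$ is a subordinator, and $Y_1$ has a non-degenerate stable
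    law.
\item[(b)] $Y$ is strictly stable, $0<\Pbb(Y_1>0)<1$, and $\essinf
    \oY_1=0$.
\end{enumerate}
Moreover, among the processes satisfying \textup{(b)}, the law of $Y$ is
determined by the law of $\oY_1$.
\end{prop}

The main point is to prove that $c$ is a power function. Note that nothing is
assumed on the joint laws of the $N_t$, so this does not follow from the
usual argument for self-similar processes. When there are positive jumps, we
will compute $\Pbb(N_t>x)$ in two regimes. Letting $t\to0$ shows that $\oPi$
is a power function, and letting $x\to\infty$ then gives $c$. We need three
lemmas, the first of which removes the shift $a(t)$.

\begin{lem}
\label{lem:support} Let $Y$ be any L\'evy process, and define $N_t$ as above.
If $\kappa>0$, or if $Y$ is not a subordinator, then $\essinf N_t=0$ for all
$t>0$.
\end{lem}
\begin{proof}
Let $\epsilon>0$. If $\kappa>0$, then
$\Pbb(N_t\leq\epsilon)\geq\Pbb(\zeta\leq s)\Pbb(\oY_s\leq\epsilon)$, which is
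positive for small $s$.

Suppose that $\kappa=0$ and that $Y$ is not a subordinator. There are $s$ and
$K$ such that $\Pbb(Y_s<0,\ \oY_s\leq K)>0$. Repeating this event on
consecutive intervals, we get $\Pbb(\oY_u\leq K)>0$ for all $u$. If we had
$\oY_t>\epsilon$ almost surely, the strong Markov property at successive
passage times would give $\oY_{jt}\geq j\epsilon$ almost surely for all $j$.
This is impossible when $j\epsilon>K$.
\end{proof}

The second lemma collects known estimates (see~\cite{willekens} for the
second one).

\begin{lem}
\label{lem:tails} Let $Y$ be any L\'evy process. If $\oPi$ is continuous at
$x>0$, then $\Pbb(N_t>x)/t\to\oPi(x)$ as $t\to0$. If $\oPi(x)=Ax^{-\alpha}$
for some $A,\alpha>0$, then for each $t>0$ one has
$\Pbb(N_t>x)\sim\E(t\wedge\zeta)\,\oPi(x)$ as $x\to\infty$.
\end{lem}
\begin{proof}
For $\eta>0$, the strong Markov property at the first passage above $x$ gives
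\begin{equation}
\label{eq:ottaviani}
  \Pbb(Y_t>x)\leq\Pbb(\oY_t>x),\qquad
  \Pbb(\oY_t>x)\,\Pbb\Bigl(\inf_{s\leq t}Y_s\geq-\eta\Bigr)\leq\Pbb(Y_t\geq x-\eta).
\end{equation}
When $t\to0$, we have $\Pbb(Y_t>x)/t\to\oPi(x)$ at continuity points,
by~\cite[Corollary~8.9]{sato}. Taking $\eta$ small
in~\eqref{eq:ottaviani}, we get the same limit for $\oY_t$. It also holds for
$N_t$, as $e^{-\kappa t}\Pbb(\oY_t>x)\leq\Pbb(N_t>x)\leq\Pbb(\oY_t>x)$.

Let now $\oPi(x)=Ax^{-\alpha}$. The sum of the jumps larger than $1$ before
time $t$ is a compound Poisson variable whose tail is equivalent to
$t\oPi(x)$, by~\cite{egv}. The rest of $Y_t$ is independent of this sum and
has finite positive exponential moments. Hence $\Pbb(Y_t>x)\sim t\oPi(x)$.
Taking $\eta$ large in~\eqref{eq:ottaviani}, we obtain $\Pbb(\oY_t>x)\sim
t\oPi(x)$. We conclude by conditioning on $\zeta$. Dominated convergence
applies since $\Pbb(\oY_s>x)\leq\Pbb(\oY_t>x)$ for $s\leq t$.
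\end{proof}

Kwa\'snicki's theorem~\cite[Theorem~1]{kwasnicki}, conjectured
in~\cite{chaumont_doney}, states that the law of a random walk with
$\Pbb(S_1>0)>0$ is determined by the laws of $\max(S_n,0)$ for $n\geq1$. We
will use it in the following form.

\begin{lem}
\label{lem:unique} Let $Y$ and $Y'$ be L\'evy processes with
$\oY_t\law\overline{Y'}_t$ for all $t>0$. Then
$\max(Y_t,0)\law\max(Y'_t,0)$ for all $t>0$. If moreover $\Pbb(Y_1>0)>0$,
then $Y$ and $Y'$ have the same law.
\end{lem}
\begin{proof}
For $q>0$, the variable $\oY_{\ee/q}$ is infinitely divisible, and its L\'evy
measure is the restriction to $(0,\infty)$ of $\int_0^\infty
t^{-1}e^{-qt}\Pbb(Y_t\in\cdot)\dd t$, see~\cite[Theorem~VI.5]{bertoin}. Let
$f$ be continuous with compact support in $(0,\infty)$. The continuous
functions $t^{-1}\E f(Y_t)$ and $t^{-1}\E f(Y'_t)$ have the same Laplace
transform, so they are equal. This is the first assertion. For the second
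one, apply Kwa\'snicki's theorem to the walks $(Y_n)$ and $(Y'_n)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:levy}]
If $\kappa=0$ and $Y$ is a subordinator, then $N_t=Y_t$, and the assumption
says that $Y_1$ is stable. This is case~(a), which we exclude from now on.

By Lemma~\ref{lem:support}, all the $N_t$ have essential infimum $0$. Thus
$a(t)=0$, and $N_t\law c(t)W$ where $W\law N_1$. The map $c\mapsto\E e^{-cW}$
is continuous and strictly decreasing, while $t\mapsto\E e^{-N_t}$ is
continuous and nonincreasing, and tends to $1$ at $0$. It follows that $c$ is
continuous and nondecreasing, with $c(0+)=0$ and $c(1)=1$. It is also
positive: if $c(t)=0$, then $\oY_t=0$ almost surely, hence $Y\leq0$ at all
times and $W=0$. Let us show that
\begin{equation}
\label{eq:power}
  \kappa=0\quad\text{and}\quad c(t)=t^{1/\alpha}\text{ for some }\alpha>0.
\end{equation}

\emph{First case: $Y$ has positive jumps.} Fix $\lambda>0$. For small $t$, we
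can choose $t'$ with $c(t')=c(t)/\lambda$, and $t'$ tends to $0$ with $t$. We
have $\Pbb(N_t>\lambda x)=\Pbb(N_{t'}>x)$. By Lemma~\ref{lem:tails}, for all
$x>0$ outside of a countable set,
\begin{equation*}
  t\,(\oPi(\lambda x)+o(1))=t'\,(\oPi(x)+o(1))\quad\text{as }t\to0.
\end{equation*}
Both $\oPi(x)$ and $\oPi(\lambda x)$ are positive when $x$ is small, so
$t'/t$ has a limit $\ell(\lambda)\in(0,\infty)$. Then $\oPi(\lambda
x)=\ell(\lambda)\oPi(x)$, for all $x>0$ by right-continuity. The function
$\ell$ is therefore multiplicative and monotone, and
$\oPi(x)=Ax^{-\alpha}$ with $A>0$. Here $\alpha>0$, since $\oPi$ vanishes at
infinity.

The second part of Lemma~\ref{lem:tails} now applies. At time $1$, it gives
\begin{equation}
\label{eq:tailW}
  \Pbb(W>x)\sim A\,\E(1\wedge\zeta)\,x^{-\alpha}.
\end{equation}
At time $t$, it gives $\Pbb(W>x/c(t))\sim A\,\E(t\wedge\zeta)\,x^{-\alpha}$.
Hence
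\begin{equation*}
  c(t)^\alpha=\E(t\wedge\zeta)/\E(1\wedge\zeta).
\end{equation*}
This proves~\eqref{eq:power} if $\kappa=0$. Suppose that $\kappa>0$. Then
$c(t)=c_\infty(1-e^{-\kappa t})^{1/\alpha}$ for some $c_\infty>0$, and
$N_\infty=\oY_\zeta$ is distributed as $c_\infty W$. Differentiating
$c\mapsto\E e^{-cW}$ at $c_\infty$, we obtain when $t\to\infty$
\begin{equation*}
  \E e^{-N_t}-\E e^{-N_\infty}\sim\frac{c_\infty}{\alpha}\,\E(We^{-c_\infty W})\,e^{-\kappa t},
\end{equation*}
with a positive constant. However, $N_t=N_\infty$ unless $\zeta>t$, so that
\begin{equation*}
  \E e^{-N_t}-\E e^{-N_\infty}
  \leq e^{-\kappa t}\,\E\bigl(e^{-\oY_t}-e^{-\oY_\infty}\bigr)=o(e^{-\kappa t}),
\end{equation*}
where $\oY_\infty=\lim \oY_t\in[0,\infty]$. The two estimates are
incompatible, so $\kappa=0$.

\emph{Second case: $Y$ has no positive jumps.} We use the exponential time
argument of Darling and Kac~\cite{darling_kac}. For $q>0$, the variable
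$N_{\ee/q}$ is the supremum of $Y$ up to an independent exponential time. As
$Y$ crosses positive levels continuously, this supremum has an exponential
law, of some rate $\Phi(q)\in(0,\infty)$, see~\cite[Section~VII.1]{bertoin}.
With $W$ independent of $\ee$, this reads
\begin{equation}
\label{eq:expo}
  \Phi(q)\,c(\ee/q)\,W\law\ee.
\end{equation}
In particular $W>0$ almost surely. The characteristic function $\Gamma(1+iu)$
of $\log\ee$ has no zero, so neither has that of $\log W$. Dividing by the
latter, we see that the law of $\Phi(q)c(\ee/q)$ does not depend on $q$. Two
continuous nondecreasing functions of $\ee$ with the same law coincide. Hence
$\Phi(q)c(t/q)=\Phi(1)c(t)$ for all $t$ and $q$. Comparing with the case
$t=1$, we get $c(t/q)=c(t)c(1/q)$. As $c(0+)=0$, this gives
$c(t)=t^{1/\alpha}$ for some $\alpha>0$. If $\kappa$ were positive, the bound
$N_t\leq\oY_\zeta<\infty$ would force $c$ to be bounded. This
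proves~\eqref{eq:power}.

\smallskip

In both cases, $\oY_t\law t^{1/\alpha}W$ for all $t$. Thus
Lemma~\ref{lem:unique} applies to $Y$ and
$Y'_t=\lambda^{-1/\alpha}Y_{\lambda t}$, for any $\lambda>0$. Its first part
shows that $\Pbb(Y_t>0)$ does not depend on $t$. This probability is not $0$
since $W$ is not identically $0$, and it is not $1$ since $Y$ is not a
subordinator. The second part of the lemma then shows that $Y$ is strictly
stable of index $\alpha$. We have proved~(b).

Finally, any process as in~(b) satisfies the assumptions of the proposition
with $\kappa=0$, and its index can be read from the law of $W\law\oY_1$. In
the first case, it is given by~\eqref{eq:tailW}. In the second case,
\eqref{eq:expo} becomes $\Phi(1)\ee^{1/\alpha}W\law\ee$. Then $W$ has moments
of all orders, which tells this case apart from the first one, and $\Var(\log
W)=(1-\alpha^{-2})\Var(\log\ee)$. So the law of $W$ determines the laws of
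all the $\oY_t$, and by Lemma~\ref{lem:unique} the law of $Y$.
\end{proof}

\section{Limit laws and domains of attraction for random walks}

Stable laws are understood to be non-degenerate, and they include Gaussian
laws.

\begin{thm}
\label{thm:main} Consider a random walk which is unbounded above. There exist
$a_n\in\R$ and $b_n>0$ such that $(M_n-a_n)/b_n$ has a non-degenerate limit
$Z$ in distribution if and only if $X$ belongs to the domain of attraction of
a stable law and $\Pbb(S_n>0)$ converges to some $\rho\in(0,1]$. Moreover,
for any such $a_n$, $b_n$ and $Z$:
\begin{enumerate}
\item[(i)] If $\rho<1$, then $S_n/b_n$ converges to $Y_1$ for a strictly
    stable process $Y$, the ratio $a_n/b_n$ has a finite limit $\gamma$,
    and $Z\law\oY_1-\gamma$.
\item[(ii)] If $\rho=1$, then $(M_n-S_n)/b_n$ tends to $0$ in probability,
    $(S_n-a_n)/b_n$ converges to $Z$, and $Z$ is stable.
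\end{enumerate}
In particular, $b_n=n^{1/\alpha}L(n)$ with $\alpha\in(0,2]$ and $L$ slowly
varying.
\end{thm}

The proof of necessity is organized around the averages
\begin{equation*}
  r_n=\frac1n\sum_{j=1}^n\Pbb(S_j>0).
\end{equation*}
Suppose that, along a subsequence, the rescaled walk $S_{\floor{nt}}/b_n$
converges to a L\'evy process. Since~\eqref{eq:limit} also holds at the times
$\floor{nt}$, the suprema of this process are all of the same type, and
Proposition~\ref{prop:levy} identifies it. The rescaled walk may however fail
to be tight, because it is too spread out, because its drift is too large, or
because of a few huge steps. Lemma~\ref{lem:three} goes through these
possibilities, and shows that $r_n$ has at most one limit point other than
$0$ and $1$. As $r_n$ moves by small increments, it has to converge. The
limit $0$ requires a separate argument, given in Lemma~\ref{lem:zero}.

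Let us state the classical tools we need. Let $\theta_n$ be the first index
$j\in[0,n]$ with $S_j=M_n$. By Sparre Andersen's
theorem~\cite[Section~XII.8]{feller}, it is distributed like the number of
positive terms among $S_1,\dotsc,S_n$. Hence
\begin{equation}
\label{eq:sparre}
  \E\theta_n=nr_n.
\end{equation}
Let $\tilde X=X_1-X_2$. Esseen's concentration inequality~\cite{esseen}
provides an absolute constant $C$ such that, for $b>0$, $K\geq1$ and
$j\geq1$,
\begin{equation}
\label{eq:esseen}
  \sup_{x\in\R}\Pbb(\abs{S_j-x}\leq Kb)\leq CK\bigl(j\,\E\min(1,\tilde X^2/b^2)\bigr)^{-1/2}.
\end{equation}
Finally, let $S^{(n)}$ be a sequence of random walks in $\R^d$ such that
$S^{(n)}_n$ converges in distribution, possibly along a subsequence.
Skorokhod's theorem (see~\cite{skorokhod}
or~\cite[Theorem~16.14]{kallenberg}) asserts that the processes
$S^{(n)}_{\floor{nt}}$ then converge to a L\'evy process in the $J_1$
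topology. Convergence of processes will always have this meaning.

We also record a simple observation. Let $U_n$ be processes starting from $0$
and converging to a L\'evy process. Then, in probability,
\begin{equation}
\label{eq:drift}
\begin{aligned}
  \sup_{t\leq1}(U_n(t)+td_n)-(U_n(1)+d_n)&\to0 &&\text{if }d_n\to+\infty,\\
  \sup_{t\leq1}(U_n(t)+td_n)&\to0 &&\text{if }d_n\to-\infty.
\end{aligned}
\end{equation}
Indeed, for any $\delta>0$, with probability tending to $1$ only the times
$t\geq1-\delta$ (respectively $t\leq\delta$) matter in the supremum. The
oscillation of $U_n$ over these times is small with high probability when
$\delta$ is small and $n$ is large, since a L\'evy process is almost surely
continuous at $0$ and at $1$.

\medskip

In the next three lemmas, we assume that the walk is unbounded above and
that~\eqref{eq:limit} holds with $Z$ non-degenerate. In particular, $X$ is
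not constant. We measure the dispersion of $S_n$ at scale $b_n$ by
\begin{equation*}
  q_n=n\,\E\min(1,\tilde X^2/b_n^2).
\end{equation*}
When it is bounded, the walk splits into a convergent part, a drift and some
huge steps.

\begin{lem}
\label{lem:split} Consider a subsequence along which $q_n$ is bounded. Along
a further subsequence, there exist $L_n\to\infty$, real numbers $d_n\to
d\in[-\infty,+\infty]$ and constants $\kappa_+,\kappa_-\in[0,\infty)$ with
the following properties.
\begin{enumerate}
\item One has $n\Pbb(\pm X>L_nb_n)\to\kappa_\pm$. If $\kappa_++\kappa_->0$,
    then $\liminf q_n>0$.
\item Let $S'$ be the walk (depending on $n$) whose steps $X'_i$ have the
    law of $X$ conditioned on $\abs{X}\leq L_nb_n$. Then
    $U_n(t)=S'_{\floor{nt}}/b_n-td_n$ converges to a L\'evy process $U$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $q_n/n\to0$ and $\tilde X$ is not identically $0$, we have
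$b_n\to\infty$. For large $n$, this gives $q_n\geq nb_n^{-2}\E\min(1,\tilde
X^2)$. If $\mu$ is a median of $X$, then
$\Pbb(\abs{X-\mu}>x)\leq2\Pbb(\abs{\tilde X}>x)$. Therefore, for some
constant $C_1$,
\begin{equation}
\label{eq:desym}
  n\,\E\min(1,X^2/b_n^2)\leq4q_n+2\mu^2n/b_n^2\leq C_1q_n.
\end{equation}
In particular, the two nonincreasing functions $x\mapsto n\Pbb(\pm X>xb_n)$
are uniformly bounded on $[1,\infty)$. By Helly's theorem, we may assume that
they converge pointwise. Let $\kappa_\pm$ be the limits at infinity of the
limit functions. If $L_n$ tends to infinity slowly enough, then $n\Pbb(\pm
X>L_nb_n)\to\kappa_\pm$. Together with~\eqref{eq:desym}, this proves~(1). It
also gives
\begin{equation}
\label{eq:medium}
  \lim_{L\to\infty}\limsup_n\ n\,\Pbb(\abs{X'_1}>Lb_n)=0.
\end{equation}

Let $d_n=n\,\E(X'_11_{\abs{X'_1}\leq b_n})/b_n$, so that $d_n=o(n)$. In
$S'_n/b_n$, the sum of the terms of absolute value at most $1$ has mean
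$d_n$, and its variance is bounded by~\eqref{eq:desym}. The number of other
terms has bounded expectation, again by~\eqref{eq:desym}, and the largest of
them is tight by~\eqref{eq:medium}. Thus $S'_n/b_n-d_n$ is tight. Extracting
once more, we may assume that it converges in distribution, and that $d_n$
converges in $[-\infty,+\infty]$. Skorokhod's theorem, applied to the steps
$X'_i/b_n-d_n/n$, gives~(2).
\end{proof}

\begin{lem}
\label{lem:three} Every subsequence has a further subsequence along which one
of the following holds.
\begin{enumerate}
\item[(A)] One has $r_n\to1$ and $\Pbb(S_n>0)\to1$, and
    $(M_n-S_n)/b_n\to0$ in probability.
\item[(B)] The process $S_{\floor{nt}}/b_n$ converges to a strictly stable
    process $Y$, and $r_n\to\Pbb(Y_1>0)\in(0,1)$. Moreover,
    $a_n/b_n\to\gamma$ and $Z\law\oY_1-\gamma$. The number $\gamma$ and the
    law of $Y$ depend only on the law of $Z$.
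\item[(C)] One has $r_n\to0$ and, for all $\epsilon>0$ and $K\geq1$,
\begin{equation}
\label{eq:escape}
  \sum_{j\geq\epsilon n}\frac1j\,\Pbb(\abs{S_j}\leq Kb_n)\to0.
\end{equation}
\end{enumerate}
\end{lem}
\begin{proof}
We may assume that $q_n$ either tends to infinity or is bounded. In both
situations, \eqref{eq:esseen} gives, for $t>0$ and large $n$,
\begin{equation}
\label{eq:far}
  \sum_{j\geq tn}\frac1j\,\Pbb(\abs{S_j}\leq Kb_n)
  \leq CK\sqrt{n/q_n}\sum_{j\geq tn}j^{-3/2}\leq\frac{3CK}{\sqrt{tq_n}}.
\end{equation}

Suppose that $q_n\to\infty$. Then~\eqref{eq:escape} follows
from~\eqref{eq:far}. Let $\epsilon\in(0,1)$ and $j=\floor{\epsilon n}$. On
the event $\{\theta_n>j\}$, we have $M_n=S_j+\max_{j\leq i\leq n}(S_i-S_j)$,
and the two terms on the right are independent. By~\eqref{eq:esseen},
\begin{equation*}
  \Pbb(\theta_n>j)\leq\Pbb(\abs{M_n-a_n}>Kb_n)+CK\sqrt{n/(jq_n)}.
\end{equation*}
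Letting $n$ and then $K$ tend to infinity, we get $\theta_n/n\to0$ in
probability. Hence $r_n\to0$ by~\eqref{eq:sparre}, and (C) holds.

Suppose from now on that $q_n$ is bounded, and apply Lemma~\ref{lem:split}.
For each $n$, we realize the walk $S$ from $S'$ as follows. Mark each index
independently with probability $\Pbb(\abs{X}>L_nb_n)$. At each marked index,
replace the step of $S'$ by an independent \emph{huge} step, with the law of
$X$ conditioned on $\abs{X}>L_nb_n$. After division by $n$, the marked
indices converge to a Poisson process of rate $\kappa=\kappa_++\kappa_-$,
independent of $U$. Let $\zeta_n$ be the first of them, and let $J_j$ be the
sum of the huge steps up to time $j$. For fixed $t$, the number of steps
replaced before time $nt$ is tight, and $X'_1/b_n\to0$ in probability.
Therefore,
\begin{equation}
\label{eq:repr}
  S_j/b_n=U_n(j/n)+jd_n/n+J_j/b_n+o_\Pbb(1),\quad\text{uniformly in }j\leq nt.
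\end{equation}
Here $o_\Pbb(1)$ denotes a term which tends to $0$ in probability, and
$O_\Pbb(1)$ will denote a tight term.

The event $\{\zeta_n>n\}$ has limiting probability $e^{-\kappa}>0$, and on
this event $M_n/b_n=\max(d_n,0)+O_\Pbb(1)$. As $(M_n-a_n)/b_n$ is tight, the
sequence $a_n/b_n-\max(d_n,0)$ must be bounded. So, without any restriction
to an event,
\begin{equation}
\label{eq:tight}
  M_n/b_n-\max(d_n,0)\quad\text{is tight.}
\end{equation}

\emph{First case: $d=+\infty$.} Consider the event that exactly one index of
$[1,n]$ is marked, and that this index is at most $n/2$. Its probability
tends to $\kappa e^{-\kappa}/2$. On this event, if the huge step is positive,
then $M_n/b_n\geq d_n+L_n+O_\Pbb(1)$ by~\eqref{eq:repr}. If it is negative,
then $M_n/b_n\leq\max(d_n/2,d_n-L_n)+O_\Pbb(1)$. In view
of~\eqref{eq:tight}, we must have $\kappa=0$. Thus $S$ and $S'$ agree up to
time $n$ with probability tending to $1$. It follows that
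$\Pbb(S_{\floor{nt}}>0)\to1$ for all $t\in(0,1]$, whence $r_n\to1$. Moreover,
$(M_n-S_n)/b_n\to0$ by~\eqref{eq:drift}. This is~(A).

\emph{Second case: $d$ is finite.} Let $Y_t=U_t+td$. If $\kappa_+>0$, then,
with a probability bounded away from $0$, the first huge step is positive and
occurs before time $n$. This gives $M_n/b_n\geq L_n+O_\Pbb(1)$, which
contradicts~\eqref{eq:tight}. So $\kappa_+=0$.

Fix $t>0$ and let $m=\floor{nt}$. With probability tending to $1$, all the
huge steps up to time $m$ are negative, and~\eqref{eq:repr} shows that
$S_j<0$ for $\zeta_n\leq j\leq m$. Then $M_m$ is the maximum of $S'$ up to
time $\min(m,\zeta_n-1)$. Consequently, $M_m/b_n$ converges in distribution
to $N_t=\oY_{t\wedge\zeta}$, where $\zeta$ is an independent exponential
variable of rate $\kappa$. Now
\begin{equation*}
  \frac{M_m}{b_n}=\frac{a_m}{b_n}+\frac{b_m}{b_n}\cdot\frac{M_m-a_m}{b_m}.
\end{equation*}
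The left hand side is tight, and the last factor converges to the
non-degenerate variable $Z$. Hence $b_m/b_n$ and $a_m/b_n$ are bounded.
Taking limit points, we see that $N_t$ is distributed as a nondecreasing
affine function of $Z$. For $t=1$, this function is a translation. The
assumptions of Proposition~\ref{prop:levy} are therefore satisfied.

We deduce that $\kappa=0$, so that $S_{\floor{nt}}/b_n$ converges to $Y$. In
both cases of the proposition, $Y_t$ is stable and has no atom, and
$\Pbb(Y_t>0)$ does not depend on $t$. Hence $r_n$ and $\Pbb(S_n>0)$ tend to
$\Pbb(Y_1>0)$. In case~(a), this limit is $1$ and $(M_n-S_n)/b_n$ converges
to $\oY_1-Y_1=0$, which gives~(A). In case~(b), $M_n/b_n$ converges to
$\oY_1$. Comparing with~\eqref{eq:limit}, we find that $a_n/b_n$ has a limit
$\gamma$, with $Z+\gamma\law\oY_1$. Since $\essinf\oY_1=0$, we have
$\gamma=-\essinf Z$. The last assertion of the proposition shows that the law
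of $Y$ is determined by that of $Z$. This is~(B).

\emph{Third case: $d=-\infty$.} Fix $t>0$ and $K\geq1$. Between two
consecutive marks, $J_j$ is constant. By~\eqref{eq:repr}, the indices $j\leq
nt$ of such a stretch with $\abs{S_j}\leq Kb_n$ have $jd_n/n$ in an interval
of length $2K+2\sup_{[0,t]}\abs{U_n}+o_\Pbb(1)$. The number of stretches is
tight, and $\abs{d_n}\to\infty$. So the proportion of such indices tends to
$0$ in probability, and
\begin{equation}
\label{eq:near}
  \frac1n\sum_{j\leq nt}\Pbb(\abs{S_j}\leq Kb_n)\to0.
\end{equation}
With $t=1$, we obtain $r_n\leq\Pbb(M_n>Kb_n)+o(1)$. As $M_n/b_n$ is tight
by~\eqref{eq:tight}, this proves that $r_n\to0$.

If $\kappa$ were $0$, then~\eqref{eq:drift} would give $M_n/b_n\to0$, and $Z$
would be degenerate. Hence $\kappa>0$, and $\liminf q_n>0$ by
Lemma~\ref{lem:split}. In the sum~\eqref{eq:escape}, the terms with $j\leq
nt$ contribute $o(1)$ by~\eqref{eq:near}, and the other ones contribute
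$O(t^{-1/2})$ by~\eqref{eq:far}. Since $t$ is arbitrary, (C) holds.
\end{proof}

Up to now, we have only compared times of the same order of magnitude. This
is not enough in case~(C), where the maximum is essentially constant over
such a range of times. The next proof compares instead all the space scales
$b_n$ with a single measure, the harmonic renewal measure of the walk.

\begin{lem}
\label{lem:zero} The sequence $r_n$ does not tend to $0$.
\end{lem}
\begin{proof}
Suppose that $r_n\to0$. Only (C) can occur in Lemma~\ref{lem:three},
so~\eqref{eq:escape} holds along the full sequence. For $1\leq m\leq n$, the
identity~\eqref{eq:sparre} gives $\Pbb(M_m\neq M_n)=\Pbb(\theta_n>m)\leq
nr_n/m$. In particular $\Pbb(M_n=M_{n+1})\to1$, and the convergence of types
theorem~\cite[Section~VIII.2]{feller} yields
\begin{equation}
\label{eq:ratio}
  b_{n+1}/b_n\to1.
\end{equation}
The same bound shows that $\Pbb(M_{\floor{nt}}=M_n)\to1$ for each $t>0$.
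Letting $V_n=M_{\floor{n\ee}}$, we deduce that $(V_n-a_n)/b_n$ converges to
$Z$.

The time $\floor{n\ee}$ is geometric. By Spitzer's identity~\cite{spitzer},
$V_n$ is a compound Poisson variable, whose L\'evy measure is
\begin{equation*}
  \nu_n=\sum_{j\geq1}\frac{e^{-j/n}}{j}\,\Pbb(S_j\in\cdot\,,\ S_j>0).
\end{equation*}
These measures increase to $\nu=\sum_{j\geq1}j^{-1}\Pbb(S_j\in\cdot\,,\
S_j>0)$, which is finite on bounded sets by~\eqref{eq:esseen}. In
$\nu-\nu_n$, the terms with $j<\epsilon n$ have total mass at most
$\epsilon$, since $(1-e^{-j/n})/j\leq1/n$. Together with~\eqref{eq:escape},
this gives
\begin{equation}
\label{eq:close}
  (\nu-\nu_n)((0,Kb_n])\to0\quad\text{for every }K\geq1.
\end{equation}

Next, $\int(1-\cos(ux/b_n))\dd\nu_n(x)=-\log\abs{\E e^{iuV_n/b_n}}$ converges
to $-\log\abs{\E e^{iuZ}}$, uniformly for $u$ close to $0$. The average of
$1-\cos(uy)$ over $u\in[-2/K,2/K]$ is at least $1/2$ when $y\geq K$.
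Therefore,
\begin{equation}
\label{eq:nobig}
  \lim_{K\to\infty}\limsup_n\ \nu_n((Kb_n,\infty))=0.
\end{equation}

Let us check that $b_n\to\infty$. If $b_n\leq B$ along a subsequence,
then~\eqref{eq:nobig} and monotone convergence show that
$\nu((KB,\infty))<\infty$ for some $K$. So $\nu$ is finite, and
$\Pbb(V_n=0)=\exp(-\nu_n((0,\infty)))$ is bounded away from $0$. This is
impossible, as the walk is unbounded above.

Let $\eta>0$. By~\eqref{eq:nobig} and~\eqref{eq:close}, there exists $K$ such
that $\nu((Kb_n,4Kb_n])\leq\eta$ for all large $n$. Given a large $x$, let
$n$ be the last integer with $Kb_n\leq x$. By~\eqref{eq:ratio}, we have
$x<Kb_{n+1}\leq2Kb_n$, so that $(x,2x]\subset(Kb_n,4Kb_n]$. This proves that
$\nu((x,2x])\to0$ as $x\to\infty$. Summing over dyadic intervals, we obtain
\begin{equation}
\label{eq:smallmean}
  \int_{(0,y]}x\dd\nu(x)=o(y)\quad\text{as }y\to\infty.
\end{equation}

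Finally, we separate the jumps of $V_n$ which are larger than $Kb_n$ from the
other ones. For $\delta>0$, Markov's inequality gives
\begin{equation*}
  \Pbb(V_n>\delta b_n)\leq\nu_n((Kb_n,\infty))+\frac1{\delta b_n}\int_{(0,Kb_n]}x\dd\nu(x).
\end{equation*}
By~\eqref{eq:nobig} and~\eqref{eq:smallmean}, $V_n/b_n$ tends to $0$ in
probability. Then the limit $Z$ of $(V_n-a_n)/b_n$ is degenerate, contrary to
our assumption.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume that~\eqref{eq:limit} holds with $Z$ non-degenerate. Since
$\abs{r_{n+1}-r_n}\leq1/(n+1)$, the limit points of $r_n$ form an interval.
By Lemma~\ref{lem:three}, there are at most three of them, as the limit
in~(B) depends only on the law of $Z$. Hence $r_n$ converges to some $\rho$,
and $\rho>0$ by Lemma~\ref{lem:zero}.

If $\rho<1$, every subsequence has a further subsequence satisfying~(B),
always with the same $Y$ and the same $\gamma$. So (B) holds along the full
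sequence. This gives~(i), and $\Pbb(S_n>0)\to\Pbb(Y_1>0)=\rho$. If $\rho=1$,
then (A) holds along the full sequence for the same reason. In this case
$(S_n-a_n)/b_n$ converges to $Z$, which is therefore stable, and we
get~(ii). In both cases, $X$ is attracted to a stable law with norming
sequence $b_n$. The regular variation of $b_n$ follows from the classical
theory of domains of attraction~\cite[Section~8.3]{bgt}.

The sufficiency is a standard consequence of Skorokhod's theorem, and we
include it for completeness. Suppose that $S_n/b_n-d_n$ converges to a stable
variable $U_1$, and that $\Pbb(S_n>0)\to\rho>0$. Then $d_n=o(n)$, and
$S_{\floor{nt}}/b_n-td_n$ converges to a L\'evy process $U$. The distribution
function of $U_1$ is continuous, so $\Pbb(U_1+d_n>0)\to\rho$.

If $\rho<1$, then $d_n$ has a finite limit $d$, because this distribution
function is strictly increasing on the interval where it belongs to $(0,1)$.
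With $Y_t=U_t+td$, we get $M_n/b_n\to\oY_1$. This variable is positive with
positive probability, and its essential infimum is $0$ by
Lemma~\ref{lem:support}. So it is non-degenerate.

If $\rho=1$, consider a subsequence along which $d_n\to
d\in(-\infty,+\infty]$. If $d=+\infty$, then $(M_n-S_n)/b_n\to0$
by~\eqref{eq:drift}. If $d$ is finite, then $U_1+d\geq0$ almost surely. The
process $U_t+td$ is then a subordinator, and again $(M_n-S_n)/b_n\to0$. This
convergence thus holds along the full sequence, and $M_n/b_n-d_n\to U_1$.
\end{proof}

\begin{rmk}
The absolute value of a standard Gaussian variable is not stable, and it is
distributed as the supremum of Brownian motion on $[0,1]$. By
Theorem~\ref{thm:main} and the uniqueness in Proposition~\ref{prop:levy}, a
walk which is unbounded above has this limit in~\eqref{eq:limit} only if
$S_n/b_n$ is asymptotically standard Gaussian. In particular, the assumptions
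$\E X=0$ and $\E X^2=1$ in the theorem of Erd\H{o}s and Kac are necessary.
\end{rmk}

\begin{rmk}
The condition on $\Pbb(S_n>0)$ cannot be dropped. Take $X=\xi-\E\xi$, where
$\xi\geq0$ and $\Pbb(\xi>x)\sim1/(x(\log x)^2)$. The walk is centered, hence
unbounded above. With $b_n=n/(\log n)^2$, the sequence $S_n/b_n-d_n$ has a
stable limit of index $1$, where $d_n=n\,\E(X1_{\abs{X}\leq
b_n})/b_n\sim-\log n$. So $\Pbb(S_n>0)\to0$, and no affine normalization of
$M_n$ has a non-degenerate limit.
\end{rmk}

\section{An application to convex hulls}

Consider now a random walk $S_n$ in $\R^d$, and let $H_n$ be the convex hull
of $S_0,\dotsc,S_n$. We endow the space of nonempty compact convex sets with
the Hausdorff distance. If $S_n/b_n$ converges to $Y_1$ for a L\'evy process
$Y$, then $H_n/b_n$ converges to the closed convex hull of
$\{Y_t:0\leq t\leq1\}$. This follows from Skorokhod's theorem and the
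continuity of the convex hull, see~\cite{wade_xu, molchanov_wespi}.
Theorem~\ref{thm:main} shows that there is no other source of random scaling
limits.

\begin{thm}
\label{thm:hull} Assume that, for some $b_n>0$, the sets $H_n/b_n$ converge
in distribution to a random compact convex set $H$ which is not
deterministic. Then $S_n/b_n$ converges to $Y_1$ for a strictly stable
process $Y$ in $\R^d$, possibly carried by a proper subspace, and $H$ is
distributed as the closed convex hull of $\{Y_t:0\leq t\leq1\}$.
\end{thm}
\begin{proof}
The walk is not identically $0$, so the diameter of $H_n$ tends to infinity
and $b_n\to\infty$. Since $S_n\in H_n$, the sequence $S_n/b_n$ is tight. Fix
$u\in\R^d$, and let $h(u)=\max_{x\in H}\langle u,x\rangle$. The maximum of
the real walk $\langle u,S_j\rangle$ up to time $n$, divided by $b_n$,
converges in distribution to $h(u)$. We claim that $\langle u,S_n\rangle/b_n$
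converges in distribution.

If $h(u)$ is non-degenerate, then this real walk is unbounded above since
$b_n\to\infty$, and the claim follows from Theorem~\ref{thm:main} with
$a_n=0$. The same argument applies if $h(-u)$ is non-degenerate. Suppose that
both are constant. By Skorokhod's theorem, any limit point of $\langle
u,S_n\rangle/b_n$ is the value at time $1$ of a L\'evy process whose supremum
and infimum on $[0,1]$ are the constants $h(u)$ and $-h(-u)$. A bounded
infinitely divisible variable is constant, so this process is a drift
$t\mapsto vt$. Necessarily $v=h(u)-h(-u)$, which proves the claim.

By tightness and the Cram\'er--Wold theorem, $S_n/b_n$ converges in
distribution to $Y_1$ for some L\'evy process $Y$. Then $H$ is distributed as
the closed convex hull of $\{Y_t:0\leq t\leq1\}$. As $H$ is not
deterministic, $Y_1$ is not constant. A non-constant limit of $S_n/b_n$ is
strictly stable, see~\cite[Theorem~15.7]{sato}.
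\end{proof}

\begin{rmk}
In Theorems~\ref{thm:main} and~\ref{thm:hull}, convergence along a
subsequence would not suffice. Let $Y$ be a symmetric semistable process on
$\R$ which is not stable, such that $(Y_{2t})$ and $(2^{1/\alpha}Y_t)$ have
the same law, and take $S_n=Y_n$. Along $n=2^j$, both $M_n/n^{1/\alpha}$ and
$H_n/n^{1/\alpha}$ have non-degenerate limits, although the walk is not
attracted to any stable law.
\end{rmk}

\end{document}
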